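\documentclass[12pt]{article}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}

\title{A short proof of real almost reducibility for differentiable real quasi-periodic cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Chatal, Chavaudret and Eliasson: if a smooth real quasi-periodic cocycle with Diophantine frequency is almost reducible by complex conjugations, then after one period doubling it is almost reducible to real constants by real conjugations. We read almost reducibility as exact reducibility over a ring of sequences, where the real conjugation is given by a formula.
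\end{abstract}

\section{Introduction}

Fix $\omega\in\R^d$ with rationally independent coordinates, and write $\T^d=\R^d/\Z^d$ and $\partial_\omega=\sum_\nu\omega_\nu\,\partial/\partial\theta_\nu$. Every map on $\T^d$ considered below is $\CC^\infty$. A map $A:\T^d\to gl(n,\C)$ generates a \textit{quasi-periodic cocycle} $X_{\omega,A}$ through
\[
\frac{d}{dt}X^t_{\omega,A}(\theta)=A(\theta+t\omega)X^t_{\omega,A}(\theta),\qquad X^0_{\omega,A}(\theta)=I.
\]
The cocycle is called \textit{real} when $A$ takes its values in $gl(n,\R)$. It is called \textit{reducible} when the equation
\begin{equation}\label{red}
\partial_\omega Z=AZ-ZB
\end{equation}
holds for some \textit{conjugation} $Z:\T^d\to Gl(n,\C)$ and some constant $B\in gl(n,\C)$, and \textit{real reducible} when moreover $Z$ and $B$ can be taken real.

Already in Floquet theory ($d=1$), one may have to double the period in order to get a real conjugation. Chavaudret showed that one doubling is enough for every $d$. For any map $f$ on $\T^d$, put
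\[ f_2(\theta)=f(2\theta). \]

\begin{theorem}[\cite{C11}]\label{thm-red}
Let $X_{\omega,A}$ be real and reducible. Then $X_{\frac\omega2,A_2}$ is real reducible.
\end{theorem}

Following \cite{CCE24}, we call $X_{\omega,A}$ \textit{almost reducible} when one can find $Z_j:\T^d\to Gl(n,\C)$, $F_j:\T^d\to gl(n,\C)$ and constants $B_j\in gl(n,\C)$, $j\in\N$, satisfying
\begin{equation}\label{ared}
\partial_\omega Z_j=AZ_j-Z_j(B_j+F_j)
\end{equation}
and, for both signs,
\begin{equation}\label{conv}
\lim_{j\to\infty}\Vert Z_j^{\pm1}\Vert_{\CC^r}^m\Vert F_j\Vert_{\CC^r}=0\qquad\text{for all } r,m\in\N.
\end{equation}
A real cocycle is \textit{real almost reducible} when this can be done with real $Z_j$, $B_j$ and $F_j$. Our purpose is to give a new proof of the main result of Chatal, Chavaudret and Eliasson.

\begin{theorem}[\cite{CCE24}]\label{thm-main}
Let $\omega$ be Diophantine, and let $X_{\omega,A}$ be real and almost reducible. Then $X_{\frac\omega2,A_2}$ is real almost reducible.
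\end{theorem}

Almost reducibility typically comes out of KAM schemes near constant cocycles; see \cite{E92} for the Schr\"odinger case, and \cite{C13} for analytic and Gevrey cocycles, where a real structure is preserved at the price of a period doubling. In Theorem \ref{thm-main} no smallness is assumed and nothing is known about the origin of the $Z_j$, so the real structure has to be recovered afterwards.

In \cite{C11}, Theorem \ref{thm-red} is obtained from invariant subbundles. In \cite{CCE24} it is proved again, by showing that a suitably shifted $B$ has the Jordan structure of a real matrix, and Theorem \ref{thm-main} is reached by making each step quantitative. This takes a separation of the spectrum of $B_j$, a Jordan normal form with bounds, a study of chains and loops of approximate resonances, a stability result for Jordan structures, and a cohomological equation for the determinant of the conjugation. None of these is needed here.

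\subsection{A word about the proof}

Consider first \eqref{red} with $A$ real, normalized by $Z(0)=I$. The defect of reality $U=Z^{-1}\bar Z$ solves an equation with constant coefficients, and each of its blocks along the spectral projections $P_\alpha$ of $B$ is a single Fourier mode. After doubling, these modes can be shared between rows and columns:
\[
U_2=W\bar W^{-1},\qquad W(\theta)=\sum_\alpha e^{2i\pi\langle p(\alpha),\theta\rangle}P_\alpha,
\]
for suitable integer vectors $p(\alpha)$. This identity says precisely that $Z_2W$ is real. Since $W$ commutes with $B$, the map $Z_2W$ still conjugates to a constant, which is then real as well.

The argument is algebraic, and we do not make it quantitative. Instead we change the scalars. Condition \eqref{conv} provides a scale $L_j$ in which $Z_j^{\pm1}$ grows polynomially, while $F_j$ is smaller than every negative power. Modulo sequences of the second kind, \eqref{ared} becomes the exact equation \eqref{red}. If sequences are compared along an ultrafilter, the constants form a field, so that $B$ has spectral projections, and the Diophantine condition becomes rational independence. We set this up in Section \ref{sec-ring}, carry out the algebra in Section \ref{sec-alg}, and return to sequences in Section \ref{sec-main}.

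The map $U$, its blockwise Fourier analysis and the form of $W$ are taken from \cite[Section 2]{CCE24}; shifting eigenvalues by characters is the usual removal of resonances, as in \cite{E92}. The field is Robinson's field of asymptotic numbers \cite{R73}. The ring is a periodic version of the asymptotic functions of Oberguggenberger and Todorov \cite{OT98} (see also \cite{TV07}), a variant of Colombeau's algebras \cite{Co84}. What we add is the use of this ring for almost reducibility, and the factorization of $U_2$, which produces the real conjugation and the real constant at once. No result of the cited papers is assumed.

\subsection{Notations}

Matrices carry the operator norm, $|k|$ is the $l^1$ norm of a vector $k$, and $\Vert f\Vert_{\CC^r}$ is the largest supremum norm of a partial derivative of $f$ of order at most $r$. A bar denotes entrywise complex conjugation, and $\sigma(B)$ is the set of eigenvalues of $B$. For $Z:\T^d\to Gl(n,\C)$ we write
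\[
M_r(Z)=\max\big(\Vert Z\Vert_{\CC^r},\Vert Z^{-1}\Vert_{\CC^r}\big).
\]
This number is at least $1$ and does not decrease with $r$. We use the elementary bounds
\begin{equation}\label{basic}
\Vert fg\Vert_{\CC^r}\le C_r\Vert f\Vert_{\CC^r}\Vert g\Vert_{\CC^r},\qquad
|\hat f(k)|\le C_r\Vert f\Vert_{\CC^r}(1+|k|)^{-r},
\end{equation}
where $C_r$ stands for any constant depending only on $r$ and $d$. The vector $\omega$ is \textit{Diophantine} if there are $\kappa,\tau>0$ with
\begin{equation}\label{DC}
|\langle k,\omega\rangle|\ge\kappa|k|^{-\tau}\qquad\text{for all } k\in\Z^d\setminus\{0\}.
\end{equation}

\section{Construction of a ring of sequences}\label{sec-ring}

\subsection{Moderate and negligible sequences}

Fix a non-principal ultrafilter on $\N$. A statement holds \textit{for almost all $j$} if the set of indices where it is true belongs to the ultrafilter. Only three rules are needed:
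\begin{itemize}
\item what holds for all large $j$ holds for almost all $j$, and what holds for almost all $j$ holds for infinitely many $j$;
\item a consequence of finitely many statements, each holding for almost all $j$, holds for almost all $j$;
\item either a statement or its negation holds for almost all $j$.
\end{itemize}
Fix also a \textit{scale}, that is, a sequence of real numbers $L_j\ge2$.

\begin{definition}
A sequence of functions $f_j:\T^d\to\C$ is \textit{moderate} if for every $r\in\N$ there is $m\in\N$ such that
\[ \Vert f_j\Vert_{\CC^r}\le L_j^{m}\quad\text{for almost all } j. \]
It is \textit{negligible} if for every $r\in\N$ and every $m\in\N$,
\[ \Vert f_j\Vert_{\CC^r}\le L_j^{-m}\quad\text{for almost all } j. \]
The same words apply to numbers, seen as constant functions, and entrywise to vectors and matrices.
\end{definition}

As $L_j\ge2$, a factor independent of $j$ can always be absorbed in a power of $L_j$. So by \eqref{basic} the moderate sequences form a ring, in which the negligible ones form a proper ideal. We denote the quotient ring by $\RR$, and by $\K\subset\RR$ the subring of classes of moderate sequences of numbers. A single function is identified with the class of the sequence which repeats it.

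The operations
\[
f\mapsto\bar f,\qquad f\mapsto\partial_\omega f,\qquad f\mapsto f_2,\qquad f\mapsto f(0),\qquad f\mapsto\int_{\T^d}f\,d\theta
\]
preserve moderate sequences and negligible sequences. They are therefore defined on $\RR$, the last two with values in $\K$, and they obey the usual rules of calculus because they do so for each $j$. In particular the first one is a ring automorphism which preserves $\K$, and the others are $\K$-linear.

Let $\Lambda\subset\K^d$ be the additive group of classes of moderate sequences $k_j\in\Z^d$. Two such sequences have the same class if and only if they coincide for almost all $j$. For $k\in\Lambda$, let $e_k\in\RR$ be the class of the moderate sequence $e^{2i\pi\langle k_j,\theta\rangle}$. Then
\[
e_ke_l=e_{k+l},\qquad \bar e_k=e_{-k},\qquad (e_k)_2=e_{2k},\qquad e_k(0)=1,\qquad \partial_\omega e_k=2i\pi\langle k,\omega\rangle e_k.
\]
The \textit{Fourier coefficient} of $f\in\RR$ at $k\in\Lambda$ is $\hat f(k)=\int fe_{-k}\,d\theta\in\K$, which is the class of $\hat f_j(k_j)$. As usual,
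\[
\widehat{\partial_\omega f}(k)=2i\pi\langle k,\omega\rangle\hat f(k),\qquad \hat e_k(k)=1,\qquad \hat e_k(l)=0\ \text{ for } l\ne k.
\]

\subsection{Lemmas}

The triple $(\RR,\K,\Lambda)$ shares the following three properties with $(\CC^\infty(\T^d),\C,\Z^d)$.

\begin{lemma}\label{lem-field}
$\K$ is a field, and the characteristic polynomial of every $B\in gl(n,\K)$ splits over $\K$.
\end{lemma}

\begin{proof}
If a moderate sequence of numbers $a_j$ is not negligible, there is $m$ such that $|a_j|>L_j^{-m}$ for almost all $j$. Then $1/a_j$ (replaced by $0$ when $a_j=0$) is moderate, and its class is the inverse of the class of $(a_j)$.

Let $(B_j)$ represent $B$, and list the eigenvalues of $B_j$ with multiplicity, in any order, as $\alpha_{1,j},\dots,\alpha_{n,j}$. They are bounded by $\Vert B_j\Vert$, so they define elements $\alpha_1,\dots,\alpha_n$ of $\K$, and $\det(xI-B)=\prod_\nu(x-\alpha_\nu)$ in $\K[x]$.
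\end{proof}

\begin{lemma}\label{lem-inj}
If $\omega$ is Diophantine, the homomorphism $\Lambda\ni k\mapsto\langle k,\omega\rangle\in\K$ is injective.
\end{lemma}

\begin{proof}
If $k\neq0$, there is $m$ such that $0<|k_j|\le L_j^m$ for almost all $j$. For these $j$, \eqref{DC} gives $|\langle k_j,\omega\rangle|\ge\kappa L_j^{-m\tau}$. So $\langle k_j,\omega\rangle$ is not negligible.
\end{proof}

\begin{lemma}\label{lem-fourier}
If $f\in\RR$ and $\hat f(k)=0$ for all $k\in\Lambda$, then $f=0$.
\end{lemma}

\begin{proof}
Let $(f_j)$ represent $f$. For each $j$ choose $k_j\in\Z^d$ at which $|\hat f_j|$ attains its maximum $\mu_j$. If $(k_j)$ is moderate, then $(\mu_j)$ is negligible by hypothesis. If not, then for every $m$ we have $|k_j|>L_j^m$ for almost all $j$, and \eqref{basic} gives $\mu_j\le C_1\Vert f_j\Vert_{\CC^1}L_j^{-m}$ for these $j$. So $(\mu_j)$ is negligible in both cases.

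Given $r$, let $s=r+d+1$. The geometric mean of the bound $|\hat f_j(k)|\le\mu_j$ and of the bound \eqref{basic} of order $2s$ is
\[
|\hat f_j(k)|\le C_r\big(\mu_j\Vert f_j\Vert_{\CC^{2s}}\big)^{1/2}(1+|k|)^{-s},\qquad k\in\Z^d.
\]
Since $\sum_k(1+|k|)^{r-s}<\infty$, summing the Fourier series yields
\[
\Vert f_j\Vert_{\CC^r}\le C_r\big(\mu_j\Vert f_j\Vert_{\CC^{2s}}\big)^{1/2},
\]
and the right hand side is negligible.
\end{proof}

\section{Real reducibility over \texorpdfstring{$\RR$}{R}}\label{sec-alg}

Throughout this section $\omega$ is Diophantine, and all identities are exact identities over $\RR$.

\begin{proposition}\label{prop-real}
Let $A:\T^d\to gl(n,\R)$, $Z\in Gl(n,\RR)$ and $B\in gl(n,\K)$ satisfy $\partial_\omega Z=AZ-ZB$. Then there are $Y\in Gl(n,\RR)$ and $B'\in gl(n,\K)$ such that
\[
\partial_{\frac\omega2}Y=A_2Y-YB',\qquad \bar Y=Y,\qquad \overline{B'}=B'.
\]
\end{proposition}

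Two lemmas prepare the proof. The first is the source of the period doubling.

\begin{lemma}\label{lem-p}
There is a map $p:\K\to\Lambda$ such that, for all $\alpha,\beta\in\K$ and $k\in\Lambda$,
\[
\alpha-\bar\beta=2i\pi\langle k,\omega\rangle\quad\Longrightarrow\quad p(\alpha)+p(\beta)=2k.
\]
\end{lemma}

\begin{proof}
Choose a representative in each coset of the subgroup $2i\pi\langle\Lambda,\omega\rangle$ of $\K$. By Lemma \ref{lem-inj}, each $\alpha\in\K$ is the sum of its representative and of $2i\pi\langle q(\alpha),\omega\rangle$ for a unique $q(\alpha)\in\Lambda$, and $q(\alpha+2i\pi\langle k,\omega\rangle)=q(\alpha)+k$. Set
\[ p(\alpha)=q(\alpha)-q(\bar\alpha). \]
If $\alpha-\bar\beta=2i\pi\langle k,\omega\rangle$, complex conjugation gives $\beta-\bar\alpha=2i\pi\langle k,\omega\rangle$. Hence $q(\alpha)-q(\bar\beta)=k$ and $q(\beta)-q(\bar\alpha)=k$. Add these two equalities.
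\end{proof}

Let $B\in gl(n,\K)$. By Lemma \ref{lem-field}, $\K^n$ is the direct sum of the generalized eigenspaces of $B$. The associated projections $P_\alpha\in gl(n,\K)$, $\alpha\in\sigma(B)$, commute with $B$, have sum $I$, and satisfy $P_\alpha P_\beta=0$ for $\alpha\ne\beta$. The matrices $N_\alpha=(B-\alpha I)P_\alpha$ are nilpotent. Define
\begin{equation}\label{defW}
W=\sum_{\alpha\in\sigma(B)}e_{p(\alpha)}P_\alpha.
\end{equation}
This matrix commutes with $B$, and it is invertible, with inverse $\sum_\alpha e_{-p(\alpha)}P_\alpha$.

\begin{lemma}\label{lem-factor}
If $U\in gl(n,\RR)$ satisfies $\partial_\omega U=BU-U\bar B$ and $U(0)=I$, then $U_2=W\bar W^{-1}$.
\end{lemma}

\begin{proof}
Fix $\alpha,\beta\in\sigma(B)$ and let $V=P_\alpha U\bar P_\beta$. Then $\partial_\omega V=BV-V\bar B$ and $V(0)=P_\alpha\bar P_\beta$. Taking Fourier coefficients, we get for every $k\in\Lambda$
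\[
\big(2i\pi\langle k,\omega\rangle-\alpha+\bar\beta\big)\hat V(k)=N_\alpha\hat V(k)-\hat V(k)\bar N_\beta.
\]
The operator $X\mapsto N_\alpha X-X\bar N_\beta$ on $gl(n,\K)$ is a difference of two commuting nilpotent operators, so it has no nonzero eigenvalue. Therefore $\hat V(k)=0$ unless $\alpha-\bar\beta=2i\pi\langle k,\omega\rangle$, and by Lemma \ref{lem-inj} at most one $k$ satisfies this relation.

We claim that
\begin{equation}\label{block}
P_\alpha U_2\bar P_\beta=e_{p(\alpha)}P_\alpha\cdot e_{p(\beta)}\bar P_\beta.
\end{equation}
If there is such a $k$, Lemma \ref{lem-fourier} applied to $V-e_k\hat V(k)$ shows that $V=e_k\hat V(k)$. Evaluating at $0$, we find $V=e_kP_\alpha\bar P_\beta$. So $V_2=e_{2k}P_\alpha\bar P_\beta$, which is \eqref{block} by Lemma \ref{lem-p}. If there is no such $k$, then $V=0$ by Lemma \ref{lem-fourier}. In that case $P_\alpha\bar P_\beta=V(0)=0$, and both sides of \eqref{block} vanish.

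Since $\bar W^{-1}=\sum_\beta e_{p(\beta)}\bar P_\beta$, the lemma follows by summing \eqref{block} over $\alpha$ and $\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-real}]
Replacing $Z$ by $ZZ(0)^{-1}$ and $B$ by $Z(0)BZ(0)^{-1}$, we may assume that $Z(0)=I$. We have $\partial_\omega(Z^{-1})=BZ^{-1}-Z^{-1}A$ and, because $A$ is real, $\partial_\omega\bar Z=A\bar Z-\bar Z\bar B$. Hence $U=Z^{-1}\bar Z$ satisfies the hypotheses of Lemma \ref{lem-factor}. With $W$ as in \eqref{defW}, put $Y=Z_2W\in Gl(n,\RR)$. Then
\[
\bar Y=Z_2U_2\bar W=Z_2W=Y.
\]
Next, $\partial_{\frac\omega2}Z_2=A_2Z_2-Z_2B$, and $\partial_{\frac\omega2}W=WD$ with $D=\sum_\alpha i\pi\langle p(\alpha),\omega\rangle P_\alpha\in gl(n,\K)$. As $W$ commutes with $B$,
\[
\partial_{\frac\omega2}Y=A_2Y-Y(B-D).
\]
Finally $B'=B-D$ equals $Y^{-1}(A_2Y-\partial_{\frac\omega2}Y)$, so it is fixed by complex conjugation.
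\end{proof}

\begin{remark}
With $(\CC^\infty(\T^d),\C,\Z^d)$ in place of $(\RR,\K,\Lambda)$, the three lemmas of Section \ref{sec-ring} are classical and need only the rational independence of $\omega$. The present section is then a proof of Theorem \ref{thm-red}.
\end{remark}

\section{Proof of the main result}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $Z_j$, $B_j$, $F_j$ satisfy \eqref{ared} and \eqref{conv}.

\medskip\noindent\textbf{Choice of the scale.}
For each fixed $l$, \eqref{conv} gives $(2M_l(Z_j))^l\Vert F_j\Vert_{\CC^l}\le1$ for all large $j$. After passing to a subsequence and renumbering, we therefore have
\[
\Vert F_j\Vert_{\CC^j}\le L_j^{-j},\qquad\text{where } L_j=2M_j(Z_j)\ge2.
\]
Construct $\RR$ and $\K$ with this scale. For $j\ge\max(r,m)$ we have $\Vert Z_j^{\pm1}\Vert_{\CC^r}\le L_j$ and $\Vert F_j\Vert_{\CC^r}\le L_j^{-m}$. So $(Z_j)$ and $(Z_j^{-1})$ are moderate and $(F_j)$ is negligible. The sequence
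\[
B_j=Z_j^{-1}(AZ_j-\partial_\omega Z_j)-F_j
\]
is then moderate too. The classes $Z\in Gl(n,\RR)$ and $B\in gl(n,\K)$ satisfy $\partial_\omega Z=AZ-ZB$. Let $Y$ and $B'$ be given by Proposition \ref{prop-real}.

\medskip\noindent\textbf{Real representatives.}
Since $Y$ and $B'$ are fixed by complex conjugation, the real parts of any representatives still represent them. So they are the classes of real maps $Y_j$ and of real constant matrices $B'_j$. Let $(T_j)$ represent $Y^{-1}$. The sequence $Y_jT_j-I$ is negligible, so $\Vert Y_jT_j-I\Vert_{\CC^0}\le\frac12$ for almost all $j$. For these $j$, the map $Y_j$ takes its values in $Gl(n,\R)$ and
\[ \Vert Y_j^{-1}\Vert_{\CC^0}\le2\Vert T_j\Vert_{\CC^0}. \]
For the other $j$ we replace $Y_j$ by $I$, which does not change the class $Y$. Each partial derivative of $Y_j^{-1}$ is a fixed polynomial expression in $Y_j^{-1}$ and in the derivatives of $Y_j$, so $(Y_j^{-1})$ is moderate. Define real maps $F'_j$ by
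\begin{equation}\label{final}
\partial_{\frac\omega2}Y_j=A_2Y_j-Y_j(B'_j+F'_j).
\end{equation}
The sequence $(F'_j)$ is moderate and its class is $Y^{-1}(A_2Y-\partial_{\frac\omega2}Y)-B'=0$. In other words, it is negligible.

\medskip\noindent\textbf{The convergence condition.}
For each $l\ge1$, the sequence of numbers $M_l(Y_j)^l\Vert F'_j\Vert_{\CC^l}$ is negligible, hence at most $1/l$ for infinitely many $j$. Choose such an index $j_l$, with $j_1<j_2<\cdots$. Whenever $l\ge\max(r,m)$,
\[
\Vert Y_{j_l}^{\pm1}\Vert_{\CC^r}^m\Vert F'_{j_l}\Vert_{\CC^r}\le M_l(Y_{j_l})^l\Vert F'_{j_l}\Vert_{\CC^l}\le\frac1l.
\]
Thus the real sequences $Y_{j_l}$, $B'_{j_l}$, $F'_{j_l}$ satisfy \eqref{final} and the convergence condition \eqref{conv}, and $X_{\frac\omega2,A_2}$ is real almost reducible.
\end{proof}

\begin{remark}
The Diophantine condition enters only through Lemma \ref{lem-inj}. We do not settle the question, raised in \cite{CCE24}, of whether Theorem \ref{thm-main} holds without it.
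\end{remark}

\end{document}
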